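# The exact rate of convergence of dynamic programming for non-Markovian stochastic differential games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast discrete-time dynamic programming converges for non-Markovian systems whose drift and possibly degenerate diffusion are controlled by two opposing players. For stochastic Volterra equations with regular kernels and a Lipschitz path-dependent payoff, the error after $N$ steps is at most $C\exp(-c\sqrt{\log N})$. This rate is exact. We construct one game, with scalar state, actions and noise, whose error exceeds $\exp(-C\sqrt{\log N})$ for infinitely many $N$. In particular, no algebraic rate holds. For path-dependent SDEs and rough volatility models, we prove that the rate is algebraic. The upper bounds follow from a single estimate in terms of the number of factors needed to represent the memory. No convexity, ellipticity or smoothness of the value is assumed.

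## 1. Introduction

Let $B$ be a Brownian motion, let $X$ be a process driven by $B$ and by two controls $a$ and $b$, and let $\xi$ be a Lipschitz functional of its path. The first player maximizes $\mathbb E[\xi(X)]$ and the second minimizes it. Control under volatility uncertainty is the basic example, with nature as the second player. The standard way to solve the problem is to replace $X$ by an $N$-step Euler scheme $X^N$, driven by independent variables $\zeta_j$, and to compute

$$V_N=\sup_{a_0}\inf_{b_0}\mathbb E_{\zeta_1}\cdots\sup_{a_{N-1}}\inf_{b_{N-1}}\mathbb E_{\zeta_N}\,\xi(X^N).\tag{1.1}$$

This article asks how large $N$ must be, and how the answer depends on the memory of $X$.

### 1.1. Review of literature

For one player, Leão, Ohashi and Souza [16] develop dynamic programming on a random walk embedded in $B$. They treat path-dependent SDEs, fractional noise and rough volatility, and obtain explicit rates when only the drift is controlled. For Markovian problems with controlled diffusion, algebraic rates are due to Krylov [14], Barles and Jakobsen [1], and Jakobsen, Picarelli and Reisinger [12]. Path-dependent results appear in [7, 20]. The regularization arguments in [1, 12, 14] rely on the convexity of the Bellman operator.

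A second player destroys this convexity. Time discretizations still converge, as shown by Fleming and Souganidis [8] and, for a class of infinite-dimensional games, by Nisio [17]. See [2, 19] for monotone schemes and [18] for path-dependent games. Rates have been obtained for smooth values [23], in dimension one [10], for obstacle-type equations [11], and under uniform ellipticity [5, 15, 21]. The introduction of [3] describes the difficulty of the general degenerate case. We know of no published rate for degenerate non-Markovian games with controlled diffusion and merely Lipschitz data.

### 1.2. Main setup and contributions

We represent the memory by a Hilbert-valued state. Let $D(\eta)$ be the dimension needed to approximate its coefficients within $\eta$. Theorem 3.1 shows that $V_N$ has a limit $V$, and that $|V_N-V|\le C\eta$ as soon as

$$\log N\ge C\,\log D(\eta)\,\log\big(D(\eta)/\eta\big).\tag{1.2}$$

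This gives the following classification.

| Model | Error bound, up to a constant |
|---|---|
| Path-dependent SDE in $\mathbb R^d$ | $d\,N^{-c/\log(d+1)}$ |
| Rough volatility model in $\mathbb R^d$ | $d\,N^{-c_H/\log(d+1)}$ |
| Scalar Volterra equation with controlled kernel | $\exp(-c\sqrt{\log N})$ |

The main result is that the last line is exact (Theorem 3.3). The number of steps needed for accuracy $\eta$ can thus be $\exp(c\log^2(1/\eta))$, and $\exp(C\log^2(1/\eta))$ steps always suffice.

Both halves rest on finite-dimensional estimates which remain sharp when the dimension grows like a power of $1/\eta$.

For the upper bound we need a version of the theorem on sums [6] in which the jets are valid on a ball of explicit radius. Such jets were used by Caffarelli and Souganidis [5]. We obtain them from a Monge–Ampère barrier, in the tradition of the Aleksandrov–Krylov estimates [13, Chapter 2], combined with a fixed point argument.

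For the lower bound we build a hierarchy of games. Each level simulates a finer one and multiplies the dimension by at most thirteen. The idea of hierarchical simulation comes from Gács's work on cellular automata [9].

We define $V$ as the limit of (1.1), with the order of play shown there. We do not compare it with strategy-based definitions of the value, and we do not optimize constants.

Section 2 gives the assumptions and examples. Section 3 states the results and reduces them to two propositions, which are proved in Sections 4 and 5. The appendix contains the theorem on sums.

## 2. Controlled stochastic processes

### 2.1. Notation and assumptions

Let $\mathcal H$ be a separable Hilbert space and let $\mathbb A,\mathbb B$ be compact metric spaces. For a càdlàg path $\omega:[0,1]\to\mathcal H$, write $\|\omega\|$ for its supremum norm and $\omega_t=\omega(t\wedge\cdot)$. The variables $\zeta_j$ are i.i.d. in $\mathbb R^{n_0}$. Their law $\nu$ has mean zero, identity covariance and a finite fourth moment. The drift $\alpha$ takes values in $\mathcal H$, and the diffusion $\sigma$ in $\mathcal H^{n_0}$.

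**Assumption (A1).** $|\xi(\omega)-\xi(\omega')|\le L\|\omega-\omega'\|$.

**Assumption (B1).** Each $\varphi\in\{\alpha,\sigma\}$ is continuous, bounded by $L$, and satisfies
$$|\varphi(t,\omega,a,b)-\varphi(t',\omega',a,b)|\le L\big(\|\omega_t-\omega'_{t'}\|+(1+\|\omega_t\|)|t-t'|^{1/2}\big).$$

**Assumption (C1).** For each $\eta>0$ there is a finite-dimensional subspace $F\subset\mathcal H$ such that all values of $\alpha$ and $\sigma$ lie within $\eta$ of $F$ and $F^{n_0}$, respectively.

Let $D(\eta)$ be the maximum of $2$ and the least dimension of such an $F$. Constants $c,C>0$ may change from line to line. They may depend on $L$, $\nu$ and, where it appears, the Hurst index. They never depend on the dimension of the state or on the action sets.

### 2.2. The discrete game

Let $h=1/N$ and $t_j=jh$. The step path $X^N$ starts at $0$ and satisfies
$$X^N(t_{j+1})=X^N(t_j)+h\,\alpha(t_j,X^N,a_j,b_j)+\sqrt h\,\sigma(t_j,X^N,a_j,b_j)\zeta_{j+1}.$$
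Its value is (1.1). One may take $\nu$ Gaussian. One may also take the law of a normalized increment of the skeleton in [16], which gives that scheme with the waiting times replaced by their mean.

We repeatedly use the following consequence of backward induction and measurable selection. If $\Xi,\Xi'$ are two payoffs on the same tree of actions and noises, then

$$|\operatorname{value}(\Xi)-\operatorname{value}(\Xi')|\le\sup\mathbb E|\Xi-\Xi'|,\tag{2.1}$$

where the supremum is over all adapted sequences $(a_j,b_j)$.

### 2.3. Three types of memory

**(a) Path-dependent SDEs.** Here $\mathcal H=\mathbb R^d$ and $D(\eta)\le d+1$.

**(b) Rough volatility.** Take the model (a), with coefficients that are also $L$-Lipschitz functions of
$$Z(t)=\int_0^t(t-s)^{H-1/2}\,dB^1(s),\qquad 0<H<\tfrac12.$$
The scheme uses $Z^h$ in place of $Z$, where
$$Z^\delta(t_j)=\sum_{i\le j}(t_j-t_i+\delta)^{H-1/2}\sqrt h\,\zeta_i^1.$$

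**(c) Volterra equations.** Let $X$ be scalar, with

$$X(t)=\int_0^t\alpha(t,X(s),a(s),b(s))\,ds+\int_0^t\sigma(t,X(s),a(s),b(s))\,dB(s).\tag{2.2}$$

As $C^2([0,1])$-valued functions of $(x,a,b)$, the kernels are assumed continuous, bounded by $L$, and $L$-Lipschitz in $x$.

Replacing the upper limits in (2.2) by $r$ defines a function $Y(r)$ of $t$. We regard it as an element of the Sobolev space $\mathcal H=W^{1,2}(0,1)$. Then $X(r)=Y(r)(r)$, and the equation for $Y$ satisfies (A1) and (B1). Piecewise linear interpolation gives $D(\eta)\le C/\eta$ for $\eta\le1$. The scheme is $X^N(t)=Y^N(t)(t)$.

## 3. Main results

### 3.1. Convergence of the values

**Theorem 3.1.** *Under (A1), (B1) and (C1), the limit $V=\lim V_N$ exists and does not depend on $\nu$. If $0<\eta\le\frac12$ and (1.2) holds, then $|V_N-V|\le C\eta$.*

**Corollary 3.2.** *In the models (a), (b) and (c), the values converge, and $|V_N-V|$ is at most*
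$$Cd\,N^{-c/\log(d+1)},\qquad Cd\,N^{-c_H/\log(d+1)},\qquad C\exp(-c\sqrt{\log N}),$$
*respectively.*

**Theorem 3.3.** *Let $n_0=1$ and let $\nu$ be symmetric. There are compact sets $\mathbb A,\mathbb B\subset[0,1]$, Lipschitz maps $\alpha,\sigma:\mathbb A\times\mathbb B\to C^2([0,1])$, and a Lipschitz payoff such that the game (2.2), with these state-independent kernels, satisfies*
$$V-V_N\ge\exp(-C\sqrt{\log N})\qquad\text{for infinitely many }N.$$

For Gaussian $\nu$ and actions held constant on each step, the scheme in Theorem 3.3 reproduces (2.2) exactly at the grid times. A more accurate simulation of the state therefore cannot remove the loss.

### 3.2. Games with constant coefficients

An *elementary game* on $\mathbb R^d$ consists of continuous functions $\alpha,\sigma,f$ of $(a,b)$, each of norm at most $1$, and a $1$-Lipschitz function $g$. Set
$$S_hg(x)=\sup_a\inf_b\big\{hf+\mathbb E\,g(x+h\alpha+\sqrt h\,\sigma\zeta)\big\}.$$
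For $t\le1$, write $1-t=nh+\tau$ with $0\le\tau<h$, and put $U_h(t,\cdot)=S_h^nS_\tau g$. Then $U_h$ is continuous, and $U_h(t,\cdot)=S_hU_h(t+h,\cdot)$ for $t\le1-h$.

The operator $S_h$ is nonexpansive in the supremum norm and preserves Lipschitz constants. Moreover $|S_h^ng-g|\le2nh+\sqrt{nh}$ by (2.1). Hence

$$|U_h(t,x)-U_h(s,y)|\le|x-y|+C\big(|t-s|+|t-s|^{1/2}+h^{1/2}\big).\tag{3.1}$$

**Proposition 3.4.** *Let $U_h$ and $U'_{h'}$ belong to the same elementary game, with noise laws $\nu$ and $\nu'$. If $\varepsilon\le c/d$ and $h,h'\le\varepsilon^{C\log(d+1)}$, then $|U_h-U'_{h'}|\le20\varepsilon$ on $[0,1]\times\mathbb R^d$. The constants depend only on $\nu$ and $\nu'$.*

In particular, $U=\lim_{h\to0}U_h$ exists.

**Proposition 3.5.** *Let $n_0=1$ and let $\nu$ be symmetric. There is an integer $K_0\ge3$ with the following property. For all integers $k\ge400$ and $G\ge K_0^{3k}$, there are an elementary game of dimension at most $9\cdot13^k$, with at most $G^C$ actions per player, and a point $z$, such that*
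$$U(0,z)-U_h(0,z)\ge G^{-C}\qquad\text{for }h=G^{-2k}.$$
*The constant $C$ is independent of $k$ and $G$.*

Letting $G\to\infty$ with $k$ fixed also shows that the exponent for the model (a) has the best possible order in $d$.

### 3.3. Proofs of the main results

**Proof of Theorem 3.1.** Let $d=D(\eta)$, and let $\pi$ be the orthogonal projection onto the corresponding subspace. Put $M=\lceil\eta^{-4}\rceil$. For $N\ge M$, let $k_i=\lfloor iN/M\rfloor$. Define a step path $\bar X$, starting at $0$ and jumping at the times $i/M$, by
$$\bar X(\tfrac{i+1}M)=\bar X(\tfrac iM)+\sum_{k_i\le j<k_{i+1}}\pi\big[h\,\alpha(\tfrac iM,\bar X,a_j,b_j)+\sqrt h\,\sigma(\tfrac iM,\bar X,a_j,b_j)\zeta_{j+1}\big].$$

Fix adapted actions. Let $O$ be the largest oscillation of $X^N$ on a block $[t_{k_i},t_{k_{i+1}}]$. Burkholder's inequality gives $\mathbb EO^4\le C/M$. Put $e_i=\max_{l\le i}|X^N(l/M)-\bar X(l/M)|$. On block $i$, the coefficients of the two recursions differ by at most
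$$C\big(O+e_i+(1+\|X^N\|)M^{-1/2}+\eta\big).$$
Doob's inequality gives $\mathbb Ee_{i+1}^2\le C\eta^2+CM^{-1}\sum_{l\le i}\mathbb Ee_l^2$. By Gronwall's lemma, $\mathbb E\|X^N-\bar X\|\le C\eta$. By (2.1), replacing $X^N$ with $\bar X$ changes the value by at most $C\eta$.

Let $W_i^N(x_0,\dots,x_i)$ be the value of the new game at the start of block $i$, given $\bar X(l/M)=x_l$ for $l\le i$. The same Doob–Gronwall estimate and (2.1) show that $W_i^N$ is $C$-Lipschitz in $x_i$. Moreover,
$$W_i^N(x_0,\dots,x_i)=\big[S_h^{k_{i+1}-k_i}W_{i+1}^N(x_0,\dots,x_i,\cdot)\big](x_i),$$
where $S_h$ has the constant coefficients of that block and $f=0$. After a rescaling by constants, this is an elementary game of duration $1/M+O(h)$.

Take $\varepsilon=c\eta^5/d$ and $N,N'\ge\varepsilon^{-C\log(d+1)}$. Proposition 3.4 and (3.1) give
$$\sup|W_i^N-W_i^{N'}|\le\sup|W_{i+1}^N-W_{i+1}^{N'}|+C\varepsilon,$$
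even if the two noise laws differ. Hence $|V_N-V_{N'}|\le C\eta+CM\varepsilon\le C\eta$. All the assertions follow. $\square$

**Proof of Corollary 3.2.** Since $|V_N-\xi(0)|\le C$, the cases (a) and (c) follow by solving (1.2) for $\eta$.

For (b), let $K(t)=t^{H-1/2}$ and $h\le\delta\le1$. Splitting the sum at $lh=\delta$ gives
$$\mathbb E|Z^\delta(t_j)-Z^h(t_j)|^2\le h\sum_{l\ge0}|K(lh+h)-K(lh+\delta)|^2\le C\delta^{2H}.$$
So using $Z^\delta$ changes the value by at most $C\delta^H$.

If $\omega$ is the step path of the sums of $\sqrt h\,\zeta_i^1$, then
$$Z^\delta(t)=K(\delta)\omega(t)+\int_0^tK'(t-s+\delta)\,\omega(s)\,ds.$$
Consequently the state $(\delta^2X,\omega)\in\mathbb R^{d+1}$, with payoff $\delta^2\xi$, satisfies (A1) and (B1) uniformly in $\delta$. By (a), for $N'\ge N$,
$$|V_N-V_{N'}|\le C\delta^H+Cd\,\delta^{-2}N^{-c/\log(d+1)}.$$
Choose $\delta^{2+H}=N^{-c/\log(d+1)}$. $\square$

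**Proof of Theorem 3.3.** We first write one elementary game as a scalar Volterra game. Apply Proposition 3.5 with $k$ large, $G=K_0^{3k}$ and $N=G^{2k}$. Then

$$\log G=C_0\sqrt{\log N}\tag{3.2}$$

for a constant $C_0$.

Adjoin the accumulated reward as a coordinate, translate the initial point to $0$, and subtract a constant from the payoff. We obtain a state $Z\in\mathbb R^D$ with $D\le G$, coefficients $(\alpha^i,\sigma^i)_{i\le D}$, and a payoff $g(Z(1))$. The function $g$ is $2$-Lipschitz, $g(0)=0$, and $V-V_N\ge G^{-C_1}$.

Put $\delta=G^{-2C_1-4}$ and $\tau_i=1-2\delta+i\delta/(D+1)$. Choose smooth functions $\chi_i$ with disjoint supports in $(1-2\delta,1-\delta)$, with $\chi_i(\tau_i)=1$, and with $C^2$ norms at most $G^C$. For a weight $\gamma=G^{-C_2}$, define
$$\alpha(t,a,b)=\gamma\sum_i\chi_i(t)\alpha^i(a,b),\qquad\sigma(t,a,b)=\gamma\sum_i\chi_i(t)\sigma^i(a,b),$$
$$\xi(X)=\gamma^2g\big(\gamma^{-1}X(\tau_1),\dots,\gamma^{-1}X(\tau_D)\big).$$

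In every Euler scheme, $X(\tau_i)=\gamma Z^i(\tau_i)$. If the time step is at most $\delta$, then $\mathbb E|(Z^i(\tau_i))_i-Z(1)|\le C\sqrt{D\delta}$ for all adapted actions. Also $1/N\le\delta$ for large $k$. By (2.1), this Volterra game satisfies

$$V-V_N\ge\tfrac12\gamma^2G^{-C_1}.\tag{3.3}$$

All its discrete values are at most $CG\gamma^2$ in absolute value, and $\xi$ is $2\gamma\sqrt D$-Lipschitz.

Now take such games for a rapidly increasing sequence $k_1<k_2<\cdots$, so that their windows $(1-2\delta_j,1-\delta_j)$ are disjoint. Add their kernels, add their payoffs, and take the products of their action sets. The $j$-th payoff depends only on the $j$-th components of the actions. Backward induction therefore gives $V_N=\sum_jV_N^{(j)}$.

Consider $N=N_j$. Each earlier game has coefficients in a finite-dimensional space, so its error decays algebraically by Theorem 3.1. By (3.2), these errors are negligible compared with (3.3) if $k_j$ is large enough. The later games are negligible if $k_{j+1},k_{j+2},\dots$ are large enough. Thus
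$$V-V_{N_j}\ge G_j^{-C}\ge\exp(-C\sqrt{\log N_j}).$$

It remains to embed the action sets in $[0,1]$. Repeating actions if necessary, number those of either player in game $j$ by $0,\dots,n_j-1$, where $2\le n_j\le G_j^C$. Map $(a_j)$ to $\sum_j\theta_ja_j$, where $\theta_j=\prod_{i\le j}(2n_i)^{-1}$. For a rapidly increasing sequence, $\theta_j\ge G_j^{-C-1}$. Two sequences that first differ at $j$ have images at least $\theta_j/3$ apart. If $C_2$ is large, the kernels of game $j$ have $C^2$ norm at most $\theta_j$. The total kernels are then Lipschitz in the actions, and the total payoff is Lipschitz. $\square$

## 4. Proof of Proposition 3.4

Call $(p,X)$ an *$r$-superjet* of $u$ at $y$ if
$$u(y+z)\le u(y)+p\cdot z+\tfrac12Xz\cdot z\qquad\text{for }|z|\le r.$$
The reverse inequality defines an *$r$-subjet*. In this section jets are taken in the variable $(t,x)\in\mathbb R^{d+1}$. For an elementary game, set
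$$\mathbf F(p,X)=p_t+\sup_a\inf_b\big\{f+\alpha\cdot p_x+\tfrac12\operatorname{tr}(\sigma^\top X_{xx}\sigma)\big\}.$$

Fix $\varepsilon\le c/d$ and $r=\varepsilon^{C_3\log(d+1)}$, where $C_3$ is a large absolute constant. We consider continuous functions on $(-\infty,1]\times\mathbb R^d$ with

$$|W(z)-W(z')|\le\varepsilon+\varepsilon^{-2}|z-z'|.\tag{4.1}$$

Such a function is an *$\varepsilon$-subsolution* if $\mathbf F(p,X)\ge-\varepsilon$ for every $r$-superjet with $\|X\|\le1/r$ at a point with $t\le1-r$. An *$\varepsilon$-supersolution* satisfies $\mathbf F\le\varepsilon$ on the corresponding subjets.

**Lemma 4.1.** *If $W$ is an $\varepsilon$-subsolution, $W'$ is an $\varepsilon$-supersolution, and $W(1,\cdot)\le W'(1,\cdot)$, then $W\le W'+20\varepsilon$ on $[0,1]\times\mathbb R^d$.*

*Proof.* Suppose the conclusion fails. After a translation, it fails at a point with $x=0$. Define
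$$u(z)=\max_{z'}\Big\{W(z')-\frac{|z-z'|^2}{2\varepsilon^6}\Big\},\qquad v(z)=\min_{z'}\Big\{W'(z')+\frac{|z-z'|^2}{2\varepsilon^6}\Big\}.$$
By (4.1), the optimal points satisfy $|z-z'|\le\varepsilon^3$, and
$$W-W'\le u-v\le6\varepsilon+2\varepsilon^{-2}(1-t).$$

Let $\Pi(t,x)=2\varepsilon(t-2)^2+\varepsilon^9|x|^2$. Then $u-v-\Pi$ attains a maximum $m_*>12\varepsilon$ at some $z_*=(t_*,x_*)$. The last display gives $1-t_*>3\varepsilon^3$ and $\varepsilon^9|x_*|^2\le\varepsilon^{-5}$. Hence
$$\partial_t\Pi(z_*)\le-4\varepsilon,\qquad|D_x\Pi(z_*)|\le2\varepsilon^2.$$

The functions $u-\Pi-m_*$ and $v$ touch at $z_*$. The first is semiconvex and the second semiconcave, with constant $2\varepsilon^{-6}$. Rescale them from the ball of radius $\varepsilon^3$ about $z_*$, and apply Theorem A.1 with $\theta=\varepsilon^{40}$ and the least admissible $J$. Note that $J\le C\log(d+1)$ and $20^J\le\varepsilon^{-23}$.

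We obtain an $r$-superjet $(p,X)$ of $u$ and an $r$-subjet $(p',Y)$ of $v$ at points of that ball. Their matrices have norm at most $1/r$, and
$$|p-p'-D\Pi(z_*)|\le\varepsilon^2,\qquad X_{xx}\le Y_{xx}+\varepsilon^2I.$$

If $y'$ is optimal for $u(y)$, then $W(y'+z)-W(y')\le u(y+z)-u(y)$. So $(p,X)$ is an $r$-superjet of $W$ at a point with $t\le1-\varepsilon^3$. Likewise $(p',Y)$ is an $r$-subjet of $W'$. Therefore
$$-2\varepsilon\le\mathbf F(p,X)-\mathbf F(p',Y)\le-4\varepsilon+C\varepsilon^2,$$
which is a contradiction. $\square$

**Proof of Proposition 3.4.** Let $h\le r^{10}$. By (3.1), $U_h$ satisfies (4.1). Let $(p,X)$ be an $r$-superjet of $U_h$ at $z_0$, as in the definition. From (4.1) we get $|p|\le1/r$. Then, for every $z$ with $z_0+z$ in the domain,
$$U_h(z_0+z)-U_h(z_0)\le p\cdot z+\tfrac12Xz\cdot z+r^{-3}|z|^3.$$
Insert $z=(h,h\alpha+\sqrt h\,\sigma\zeta)$ and use the recursion for $U_h$. This gives $\mathbf F(p,X)\ge-Cr^{-3}\sqrt h\ge-\varepsilon$.

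Subjets are treated in the same way. Thus $U_h$ and $U'_{h'}$ are both $\varepsilon$-subsolutions and $\varepsilon$-supersolutions. Apply Lemma 4.1 in both orders. $\square$

## 5. Proof of Proposition 3.5

In this section the constants $C$ do not depend on $K_0$, $G$ or $k$. The integer $K_0$ is chosen large compared with all of them.

### 5.1. Certificates

We start with time step $1$ and rescale at the end. For a bounded function $v$, put
$$\Delta_iv(x)=\min_{\varrho\in\{1/2,1\}}\frac2{\varrho^2}\,\mathbb E\big[v(x+\varrho\zeta e_i)-v(x)\big].$$
Write $\partial_i^2u(x)\succeq c$ if $s\mapsto u(x+se_i)$ is locally touched from below at $0$ by a $C^2$ function whose second derivative there is at least $c$.

**Definition 5.1.** A *certificate* consists of bounded functions $u,v$ on $\mathbb R^n$ and, for each coordinate, a *scale* $\lambda_i\ge G^{399}$ and a *generation* $g_i\in\{0,\dots,k\}$. With
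$$\kappa_i=K_0^{-g_i},\qquad s_i=K_0^{2g_i}G^{400},$$
we require two properties.

**(P1)** Both $u$ and $v$ are $\kappa_is_i\lambda_i$-Lipschitz in $x_i$.

**(P2)** For every $x$ there are index sets $\mathcal D,\mathcal I$ with $|\mathcal D|+2|\mathcal I|\le27$, and numbers $(c_i)_{i\in\mathcal D}$, such that:

- $\partial_i^2u(x)\succeq c_i$ for all $i\in\mathcal D$;
- if $\operatorname{dist}(\tilde x_i-x_i,\lambda_i\mathbb Z)\le\lambda_i/s_i$ for all $i\in\mathcal I$, then $\Delta_iv(\tilde x)\le c_i-\kappa_i$ for some $i\in\mathcal D$.

We call $\kappa_i$ the *margin* and $\lambda_i/s_i$ the *tolerance*. Property (P2) separates the true second derivatives of $u$ from the discrete ones of $v$, provided the two points agree in a few coordinates. We will enlarge the tolerances until a game with moderate coefficients can enforce this agreement.

**Lemma 5.2.** *There is a certificate with $n=1$, generation $0$, scale at most $2G^{399}$, and $|c_1|\le C$.*

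*Proof.* The function $2(1-\mathbb E\cos\omega\zeta)/\omega^2$ tends to $1$ at zero and to $0$ at infinity. Hence, for some $\omega>0$, its values at $\omega$ and $\omega/2$ differ.

For $v=A\cos\omega x$, the function $\Delta_1v$ is then the minimum of two different multiples of $\cos\omega x$. It is Lipschitz and has negative mean. Choose $A$ so that the mean is $-2$, and let $u$ be periodic with $u''=\Delta_1v+2$.

Take for $\lambda_1$ a multiple of the period in $[G^{399},2G^{399}]$. The tolerance is at most $2/G$. So (P2) holds with $\mathcal D=\mathcal I=\{1\}$ and $c_1=u''(x)$. Property (P1) is clear. $\square$

We also need eight smooth $1$-periodic *labels* $\ell_m$, indexed by $m\in\mathcal L=\{0,1,2,3\}\times\{+,-\}$. Let $\vartheta$ be smooth, with values in $[0,1]$, supported in $(-\frac12,\frac12)$, and equal to $1$ on $[-\frac13,\frac13]$. Set
$$\ell_{j,\pm}(j/4+s)=\vartheta(s)(1\pm s)\qquad\text{for }|s|\le\tfrac12.$$
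If $\operatorname{dist}(y-j/4,\mathbb Z)\le\frac13$, then for every $\tilde y$,

$$\min_\pm\big[\ell_{j,\pm}(\tilde y)-\ell_{j,\pm}(y)\big]\le-\operatorname{dist}(\tilde y-y,\mathbb Z).\tag{5.1}$$

### 5.2. Enlarging the scale of one coordinate

**Lemma 5.3.** *Take a certificate and a coordinate with scale $\lambda$ and generation $g<k$. There is a certificate with twelve more coordinates, in which these and the chosen coordinate have generation $g+1$ and scales in $[G\lambda,G^{210}\lambda]$. The other scales and generations are unchanged. The bound on the numbers $|c_i|$ grows by at most $G^C$.*

The construction adds to both functions a local model, called a mode, whose second derivatives in two new directions reveal the chosen coordinate. The current mode is stored in one of two registers. When the state leaves the region where the mode is valid, a mode with almost the same value and gradient is written into the idle register, and a fast switch activates it. A slow switch resets the mode when its value or gradient becomes too large.

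*Proof.* **Step 1: units and coordinates.** Call the chosen coordinate $x_0$, its parameters $s,\kappa$, and the other old coordinates $x'$. Put $S=K_0s$ and $s'=K_0S$, so that $G^{400}\le S\le G^{401}$.

Divide all coordinates by $\lambda$, and divide $u,v$ by $\lambda^2\kappa/K_0$. Now $u$ and $v$ are $S$-Lipschitz in $x_0$. This coordinate has scale $1$, tolerance $1/s$ and margin $K_0$. The differences $\Delta_i$ now use the time step $\lambda^{-2}$.

Taylor's formula gives two upper bounds for the increase of $\Delta_i$ when a smooth function $w$ is added:

$$\sup_{\text{line}}\partial_i^2w\qquad\text{and}\qquad\partial_i^2w+C\lambda^{-2}\|\partial_i^4w\|_\infty.\tag{5.2}$$

The supremum is along the $i$-th coordinate line. The second bound uses the symmetry of $\nu$.

The thirteen coordinates of the new generation are the following.

| Coordinates | Scale |
|---|---|
| $x=(x_0,(x_m)_{m\in\mathcal L})\in\mathbb R^9$ | $16G$ |
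| fast switch $t_1$ | $G^2$ |
| slow switch $t_2$ | $16G$ |
| registers $r_0,r_1$ | $G^{210}$ |

A coordinate of scale $\Lambda$ in this table must have margin $1$, tolerance $\Lambda/s'$, and Lipschitz constant $\Lambda s'$.

**Step 2: the function $v^+$.** Choose a smooth $1$-periodic function $\phi$ such that $\phi(y)=y^2/2$ for $|y|\le\frac18$, $\phi''\le1$ everywhere, and $\phi''\le0$ where $\operatorname{dist}(y,\mathbb Z)\ge\frac16$. Put $\phi_G(y)=(16G)^2\phi(y/16G)$.

A *mode* is a triple
$$\mu=(z,P,W)\in[0,16G)^9\times[-G,G]^9\times[-G^2,G^2]$$
with entries in $G^{-4}\mathbb Z$. There are at most $G^{100}$ modes. For each one, fix $j$ with $\operatorname{dist}(z_0-j/4,\mathbb Z)\le\frac18$, and call $(j,\pm)$ its *active labels*. Define
$$w_\mu(x)=W+\sum_i\big[\phi_G(x_i-z_i+P_i)-\tfrac12P_i^2\big]+M_0\phi(x_0-z_0)+\sum_{m\text{ active}}\ell_m(x_0)\phi(x_m-z_m),$$
where $M_0=2\|\phi\|_\infty\max_m\|\ell_m''\|_\infty$.

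This function is $16G$-periodic, with $w_\mu(z)=W$ and $Dw_\mu(z)=P$. It satisfies
$$|w_\mu|\le CG^2,\qquad|Dw_\mu|\le CG,\qquad\|D^2w_\mu\|\le C.$$
The active labels are affine within $\frac16$ of $z_0$ modulo $1$. Hence, everywhere,

$$\partial_0^2w_\mu\le1+M_0,\qquad\partial_m^2w_\mu\le1+\ell_m(x_0)\quad(m\in\mathcal L).\tag{5.3}$$

Let $d_\mu(x)=\operatorname{dist}(x-z,16G\mathbb Z^9)$. Where $d_\mu<\frac18$, equality holds in (5.3) for $\partial_0^2$ and for the active labels.

Assign to the modes equally spaced points $\rho_\mu\in\mathbb R/\mathbb Z$. Take a smooth partition of unity $(\psi_\mu)$ on this circle. We require that $\psi_\mu=1$ within $G^{-100}/4$ of $\rho_\mu$, that at most two terms are nonzero at each point, and that $|\psi_\mu'|+|\psi_\mu''|\le CG^{200}$.

Let $\chi:\mathbb R/\mathbb Z\to[0,1]$ be smooth, equal to $0$ within $\frac18$ of $0$, and equal to $1$ within $\frac18$ of $\frac12$. Put $\tau_1=t_1$, $\tau_2=t_2/G$, and
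$$\theta=\chi(\tau_1)(1-\chi(\tau_2))+\chi(\tau_2)(1-\chi(\tau_1)).$$
Define
$$w=\sum_\mu\big[(1-\theta)\psi_\mu(r_0)+\theta\psi_\mu(r_1)\big]w_\mu(x),\qquad v^+=v(x_0,x')+Sw.$$

The bounds (5.3) hold for $w$, because it is a convex combination with weights independent of $x$. For $\iota\in\{0,1\}^2$, write $o=\iota_1+\iota_2\bmod2$. Near $\tau=\iota/2$ we have $\theta=o$, so $w$ does not depend on $r_{1-o}$ there.

**Step 3: the function $u^+$.** For a large constant $K$, set
$$Q_\mu(x)=\tfrac12|Dw_\mu(x)|^2+\tfrac12G^{-2}w_\mu(x)^2+Kd_\mu(x)^2,\qquad\Psi_\mu=u(x_0-P_0/S,x')-Q_\mu(x).$$
For two modes $\mu,\mu'$, let $\delta=w_{\mu'}-w_\mu$, and define the switching costs
$$E_1(x)=1+G^2\big(|\delta(x)|+|D\delta(x)|\big),\qquad E_2=G^2.$$
We claim that

$$d_\mu(x)\ge\tfrac18\quad\Longrightarrow\quad\Psi_{\mu'}-\Psi_\mu>\tfrac54+\tfrac14E_j\ \text{ for some }\mu'\text{ and some }j\in\{1,2\}.\tag{5.4}$$

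Suppose first that $|w_\mu(x)|\le G^2$ and $|\partial_iw_\mu(x)|\le G$ for all $i$. Obtain $\mu'$ by rounding $(x,Dw_\mu(x),w_\mu(x))$, with $x$ taken modulo $16G$. Then $|\delta(x)|+|D\delta(x)|\le CG^{-3}$. Hence $E_1\le2$ and $Q_{\mu'}\le Q_\mu-Kd_\mu^2+1$. Also $|P_0'-P_0|\le Cd_\mu$. As $u$ is $S$-Lipschitz in $x_0$,
$$\Psi_{\mu'}-\Psi_\mu\ge Kd_\mu^2-Cd_\mu-1>2$$
for large $K$. So $j=1$ works.

Otherwise $Q_\mu(x)\ge G^2/2$. Obtain $\mu'$ by rounding $(x,0,0)$. Then $\Psi_{\mu'}-\Psi_\mu\ge G^2/2-G-1$, so $j=2$ works. This proves (5.4).

Let $\beta$ be the $1$-periodic function equal to $y(1-y)$ on $[0,1]$. It vanishes exactly on $\mathbb Z$, its maximum is $\beta(\frac12)=\frac14$, and $\beta''=-2$ off $\mathbb Z$. Put $A_r=SG^{210}$, $A_t=KSG^2$, and
$$R_{\iota,\mu}=A_r\beta(r_o-\rho_\mu)+A_t\beta(\tau_1-\iota_1/2)+A_t\beta(\tau_2-\iota_2/2).$$
For all $\iota,\mu,\mu'$ and $j\in\{1,2\}$, define three *charts*:
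$$\begin{aligned}
\text{rest:}\quad&\Psi_\mu-R_{\iota,\mu};\\
\text{write:}\quad&\Psi_{\mu'}-R_{\iota,\mu}-\beta(r_{1-o}-\rho_{\mu'})-\tfrac14E_j-1;\\
\text{flip:}\quad&\Psi_{\mu'}-A_r\beta(r_o-\rho_\mu)-A_r\beta(r_{1-o}-\rho_{\mu'})\\
&\qquad-A_t\beta(\tau_{3-j}-\iota_{3-j}/2)-E_j\,\beta(\tau_j-\iota_j/2-\tfrac12).
\end{aligned}$$
Let $u^+$ be $Sw$ plus the maximum of these finitely many charts.

**Step 4: property (P1).** The Lipschitz constants in $x'$ are unchanged. By the bounds above, those of $u^+$ and $v^+$ are at most $CSG$ in $x$ and $t_2$, at most $CSG^2$ in $t_1$, and at most $CSG^{210}$ in the registers. This suffices, since $s'=K_0S$.

**Step 5: property (P2).** Fix a point and a chart that attains the maximum there. Choose a rest chart if possible. This chart plus $Sw$ touches $u^+$ from below. Call a term *heavy* if its coefficient is $A_r$ or $A_t$. Tildes denote the coordinates of the second point in (P2).

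*Case 1: some heavy term is nonzero.* Let $\mathcal D$ consist of its variable, and let $\mathcal I=\emptyset$. The term contributes a second derivative $2A_r$, $2A_t$ or $2A_t/G^2$, according as the variable is a register, $t_1$ or $t_2$. The corresponding second derivative of $Sw$ is bounded everywhere by $CSG^{202}$, $CSG^2$ or $CS$. For large $K$, (5.2) gives margin $1$ against every second point.

In the remaining cases all heavy terms vanish.

*Case 2: a write chart.* We have $\beta(r_{1-o}-\rho_{\mu'})\ne0$, since otherwise the corresponding flip chart would be larger by $1$. Take $\mathcal D=\{r_{1-o}\}$, $c=2$ and $\mathcal I=\{t_1,t_2\}$. At both points $w$ is constant along the $r_{1-o}$ line, so the margin is $2$.

*Case 3: a flip chart.* Its last term is nonzero. Otherwise the rest chart of $\mu'$, with $\iota_j$ changed, would also attain the maximum. Take $\mathcal D=\{t_j\}$, and let $\mathcal I$ contain all thirteen coordinates of the table. Then $|\mathcal D|+2|\mathcal I|=27$.

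Put $\mathcal E=E_1(x)$ if $j=1$, and $\mathcal E=1$ if $j=2$. We may take $c=S\partial_{t_j}^2w+2\mathcal E$, evaluated at the first point.

At both points, the registers and the other switch lie in the regions where their cutoffs are constant. Thus $\partial_{\tau_j}^2w=\pm\chi''(\tau_j)\delta(x)$, with the same sign at both points. The tolerances give
$$|\tilde x-x|\le CG/s',\qquad|\tilde\tau_1-\tau_1|\le G^2/s',\qquad|\tilde\tau_2-\tau_2|\le16/s',$$
modulo periods. So the values of $S\partial_{t_j}^2w$ at the two points differ by at most
$$CS\Big(\frac{G^2}{s'}|\delta(x)|+\frac G{s'}|D\delta(x)|+\frac{G^2}{s'^2}\Big)\quad(j=1),\qquad\frac{CS}{G^2}\cdot\frac{G^2}{s'}\quad(j=2).$$
Both quantities are at most $C\mathcal E/K_0$. The error in the second bound of (5.2) is at most $CSG^2\lambda^{-2}\le\frac12$. Hence the margin is at least $1$.

*Case 4: a rest chart.* No write chart is larger, so (5.4) gives $d_\mu(x)<\frac18$. Along the directions $x$ and $x'$ through the point, $w=w_\mu$. Let $y=x_0-P_0/S$, and take $(\mathcal D,\mathcal I,c)$ from the old certificate at $(y,x')$.

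Since equality holds in (5.3) near $x$, differentiation gives
$$|\partial_0^2Q_\mu|\le C,\qquad\partial_m^2Q_\mu=\ell_m'(x_0)\,\partial_0w_\mu+O(1)=\ell_m'(x_0)P_0+O(1)$$
for active $m$. The active labels are affine between $x_0$ and $y$. Therefore

$$\partial_m^2u^+\succeq c_m:=S(1+\ell_m(y))-C\qquad(m\text{ active}).\tag{5.5}$$

If $0\in\mathcal D$, replace $c_0$ by $c_0+S(1+M_0)-C$. If $0\in\mathcal I$, remove it from $\mathcal I$ and add the two active labels to $\mathcal D$, with the numbers (5.5). The quantity $|\mathcal D|+2|\mathcal I|$ is unchanged, and the first part of (P2) holds.

Take a second point that meets the remaining tolerances. Suppose that the labels were added and that neither gives margin $1$. By (5.2) and (5.3),
$$S\ell_m(\tilde x_0)>S\ell_m(y)-C-1$$
for both of them. Then (5.1) gives $\operatorname{dist}(\tilde x_0-y,\mathbb Z)\le(C+1)/S\le1/s$.

Thus, unless a label already gives the margin, all the old tolerances are met. The old certificate then supplies an index $i$. If $i\ne0$, its margin is unchanged. If $i=0$, (5.2) and (5.3) give $\Delta_0v^+\le\Delta_0v+S(1+M_0)$, so the margin is at least $K_0-C\ge1$.

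In every case the new numbers $c_i$ obey the stated bound. $\square$

### 5.3. Construction of the game

Start from Lemma 5.2, and apply Lemma 5.3 as long as some coordinate has scale below $G^k$. Such a coordinate has generation below $k$. Each application replaces one coordinate by thirteen of the next generation. The procedure therefore ends with $n\le13^k$ and all scales in $[G^k,G^{k+210}]$.

Divide all coordinates by $G^k$, and divide $u,v$ by $G^{2k}$. The differences $\Delta_i$ now use the time step $h=G^{-2k}$. We have
$$1\le\lambda_i\le G^{210},\qquad\kappa_i\ge G^{-1},\qquad s_i\le G^{401}.$$
The Lipschitz constants and the numbers $|c_i|$ are at most $G^C$.

Add coordinates $p_{i,m}$ for $i\le n$ and $m\in\mathcal L$. Let $\pi$ be smooth and bounded, with $\pi(0)=0$, $0\le\pi'\le1$, and $\pi'=1$ on $[-2,2]$. Put $\gamma=G^{-2}$, $\eta=G^{-404}$, and
$$\Theta(x,p)=\gamma\sum_{i,m}\pi(p_{i,m})\,\ell_m(x_i/\lambda_i),\qquad g=v+\Theta.$$
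Then $|\partial_{x_i}^2\Theta|\le C_4\gamma$ for a constant $C_4$.

A *bid* is a list of 27 entries. Each entry is a coordinate together with a price $c\in\eta\mathbb Z$, where $|c|\le G^C$. A bid is *admissible* if, at every point $(\tilde x,\tilde p)$, it has either

- an entry $(x_i,c)$ with $\Delta_ig(\tilde x,\tilde p)\le c-\eta$, or
- an entry $(p_{i,m},c)$ with $\gamma\ell_m(\tilde x_i/\lambda_i)\le c-\eta$.

Every $x$ provides an admissible bid. Take $(\mathcal D,\mathcal I,c)$ from (P2). For $i\in\mathcal D$, list $x_i$ at the price $c_i-C_4\gamma$. For $i\in\mathcal I$, choose $j$ with $\operatorname{dist}(x_i/\lambda_i-j/4,\mathbb Z)\le\frac18$, and list $p_{i,m}$ at the price $\gamma\ell_m(x_i/\lambda_i)$ for $m=(j,\pm)$. Round the prices down to $\eta\mathbb Z$, and repeat entries to fill the list.

If $\tilde x$ violates a tolerance, then (5.1) gives an entry of the second kind, since $\gamma/s_i\ge2\eta$. Otherwise (P2) gives one of the first kind, since $\kappa_i\ge2C_4\gamma+2\eta$.

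The maximizer's actions are the admissible bids. There are at most $G^C$ of them. The minimizer chooses one of the 27 entries and a speed $\varrho\in\{\frac12,1\}$. Let $e$ be the unit vector of the chosen coordinate. The coefficients are
$$(\alpha,\sigma,f)=(0,\varrho e,-\varrho^2c/2)\ \text{ for an entry }(x_i,c),$$
$$(\alpha,\sigma,f)=(e,0,-c)\ \text{ for an entry }(p_{i,m},c).$$
Admissibility gives $S_hg\le g-h\eta/8$. Hence

$$U_h(0,\cdot)\le g-\eta/8.\tag{5.6}$$

To bound the limit from below, define for $t\le1$
$$W(t,x,p)=u(x)-\sup(u-v)+\Theta(x,p)-2\gamma\sum_{i,m}(|p_{i,m}|-2t)_+.$$
Then $W(1,\cdot)\le g$. Let $(q,X)$ be a superjet of $W$, of any radius, at a point with $t<1$. Consider the bid provided by its $x$-component.

Since $W$ is nondecreasing in $t$, we have $q_t\ge0$. For an entry $(x_i,c)$, (P2) gives $X_{x_ix_i}\ge c$.

For an entry $(p_{i,m},c)$, increase $t$ and $p_{i,m}$ at unit speed. If $|p_{i,m}|\le2t$, then $\pi'=1$ near $p_{i,m}$, and the last sum in $W$ does not increase. If $|p_{i,m}|>2t$, that sum decreases at rate at least $1$, while $\Theta$ does not decrease. As $\ell_m\le2$, in both cases
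$$q_t+q_{p_{i,m}}\ge\gamma\ell_m(x_i/\lambda_i)\ge c.$$
It follows that $\mathbf F(q,X)\ge0$.

Dividing $f$, $g$ and $W$ by $G^C$ makes the game elementary and $W$ $1$-Lipschitz. Lemma 4.1 then compares $W$ with $U_{h'}$ for small $h'$, and letting $\varepsilon\to0$ gives $W\le U$ on $[0,1]\times\mathbb R^{9n}$.

Choose $x_*$ with $(u-v)(x_*)\ge\sup(u-v)-\eta/16$, and let $z=(x_*,0)$. Before the division, $U(0,z)\ge g(z)-\eta/16$. Together with (5.6), this gives a gap of $\eta/16$. After the division the gap is still at least $G^{-C}$. $\square$

## Appendix A. A theorem on sums with explicit radius

A *contact pair* on the closed unit ball of $\mathbb R^n$ is a pair of continuous functions $u\le v$ such that $u(0)=v(0)$, $u+|x|^2/2$ is convex, and $v-|x|^2/2$ is concave.

Both functions are differentiable at $0$, with the same tangent plane. After subtracting it, $|u|,|v|\le|x|^2/2$. By convexity, all their generalized gradients at a point $y$ with $|y|\le\frac12$ then have norm at most $5|y|$.

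**Theorem A.1.** *There is an absolute constant $\theta_0>0$ with the following property. Let $(u,v)$ be a contact pair in dimension $n$. Let $0<\theta\le\theta_0$ with $n\theta\le1$, and let $J\ge0$ be an integer with $(3/4)^Jn<1$. Put $r=\theta^{160J}$. Then $u$ has an $r$-superjet $(p,X)$ and $v$ has an $r$-subjet $(p',Y)$, at two points of norm at most $\theta$, such that*
$$|p-p'|\le10\theta,\qquad\|X\|,\|Y\|\le20^J,\qquad X\le Y+20^J\theta I.$$

The proof uses two classical results.

* **Brenier and McCann** [22, Theorems 2.12 and 4.8]. Let $O\subset\mathbb R^N$ be nonempty, open and bounded, and let $B_a$ be the ball of radius $a$ about $0$. There is a convex $a$-Lipschitz function on $\mathbb R^N$ whose Aleksandrov Hessian has determinant $|B_a|/|O|$ almost everywhere in $O$.
* **Browder** [4, Theorem 1]. Let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff topological vector space. Suppose that $\Gamma:\mathcal K\to2^{\mathcal K}$ has nonempty convex values, and that $\{\psi:\psi'\in\Gamma(\psi)\}$ is open in $\mathcal K$ for every $\psi'$. Then $\psi\in\Gamma(\psi)$ for some $\psi$.

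The next lemma settles a quarter of the directions at once. For points of differentiability $y_0,x_0$, write
$$u_0(z)=u(y_0+z)-u(y_0)-Du(y_0)\cdot z,\qquad v_0(z)=v(x_0+z)-v(x_0)-Dv(x_0)\cdot z.$$

**Lemma A.2.** *Under the same hypotheses, with $n\ge1$, there are such points $y_0,x_0$ of norm at most $\theta^2$, a symmetric matrix $S$ with $\|S\|\le6$, and a subspace $E$ with $\dim E\ge n/4$, such that*

$$u_0(z)-\tfrac12Sz\cdot z-\theta|z|^2\le v_0(z')-\tfrac12Sz'\cdot z'+\theta|z'|^2\tag{A.1}$$

*whenever $z-z'\in E$ and $|z|,|z'|\le\theta^{157}$.*

*Proof.* Subtract the common tangent plane at $0$.

**Step 1: a family of penalties.** Let $\mathcal K$ be the set of convex $\theta^5$-Lipschitz functions on $\mathbb R^{2n}$ that vanish at $0$. It is convex, and it is compact for locally uniform convergence.

Put $\delta=\theta^{70}$. Let $\mathcal N$ be a centered Gaussian vector in $\mathbb R^{2n}$ with covariance $\delta^2I/(4n)$, so that $\mathbb P(|\mathcal N|<\delta)\ge\frac12$. For $\psi\in\mathcal K$, set
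$$\hat\psi(Z)=\mathbb E\,\psi(Z+\mathcal N)+\tfrac12\theta^3|Z|^2.$$
Differentiating the Gaussian density and using $n\theta\le1$, we get

$$\theta^3I\le D^2\hat\psi\le\theta^{-70}I,\qquad\|D^3\hat\psi\|\le\theta^{-140}.\tag{A.2}$$

For $|x|,|y|\le\frac12$, write $m=(x+y)/2$ and $q=y-x$. Consider
$$\Phi(y,x)=u(y)-v(x)-\theta^2(|x|^2+|y|^2)+\min_{P\in\mathbb R^n}\{\hat\psi(m,P)-P\cdot q\}.$$
Let $\mathcal A(\psi)$ be the set of $Z=(m,P)$ such that $(y,x)$ maximizes $\Phi$ and $P$ attains the minimum.

At a maximizer, put $R=\max(|x|,|y|)$. Use $u(y)-v(x)\le u(y)-u(x)\le5R|q|$, test the minimum with $P=\theta^{-3}q$, and compare with $\Phi(0,0)$. This gives
$$\theta^2R^2+\tfrac12\theta^{-3}|q|^2\le5R|q|+\theta^5R+\theta^2|q|+\tfrac12\theta^3R^2+\tfrac12\theta^7.$$
Young's inequality yields $R\le3\theta^{5/2}$ and $|q|\le4\theta^5$. Since $q=\partial_P\hat\psi(Z)$, we also get $|P|\le5\theta^2$. So the maximizers are interior. The sets $\mathcal A(\psi)$ are nonempty, lie in a fixed compact set, and have a closed graph in $\psi$.

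At a maximizer, $u$ is touched from above and $v$ from below by smooth functions. Both are therefore differentiable there. With $D\hat\psi(Z)=(p,q)$,

$$Du(y)-2\theta^2y=P-\tfrac12p,\qquad Dv(x)+2\theta^2x=P+\tfrac12p.\tag{A.3}$$

**Step 2: the set $\mathcal A(\psi)$ is $n$-dimensional, uniformly in $\psi$.** Let $T(Z)=(m+q/2,\,P-p/2)$. In this step $\Delta$ denotes a difference between two points of $\mathcal A(\psi)$. Then
$$\Delta T\cdot\Delta D\hat\psi=\Delta Z\cdot\Delta D\hat\psi\ge\theta^3|\Delta Z|^2,\qquad|\Delta D\hat\psi|\le2(|\Delta T|+|\Delta Z|).$$
It follows that $|\Delta Z|\le4\theta^{-3}|\Delta T|$.

By (A.3), $T(Z)=(y,\pi)$ with $\pi=Du(y)-2\theta^2y$. Semiconvexity gives $\Delta(\pi+2y)\cdot\Delta y\ge0$. As in Minty's parametrization of monotone sets, put $e=\pi+3y$. Then $|\Delta T|\le4|\Delta e|$, and $e$ lies in the unit ball of $\mathbb R^n$.

Hence $\mathcal A(\psi)$ is covered by $(C\theta^{-3}/\delta)^n$ balls of radius $\delta$. Its open $\delta$-neighborhood $O$ in $\mathbb R^{2n}$ therefore satisfies
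$$|O|\le(C\theta^{67})^n|B_1|.$$

**Step 3: a fixed point.** Define
$$\Gamma(\psi)=\big\{\psi'\in\mathcal K:\ (\det D^2\hat\psi')^{1/2n}>\theta^{-28}\text{ on }\mathcal A(\psi)\big\}.$$
This set is convex, because $\det^{1/2n}$ is concave on positive semidefinite matrices.

It is also nonempty. Take the Brenier function $\psi'$ for $O$ and $a=\theta^5$, normalized to vanish at $0$. Its distributional Hessian dominates its Aleksandrov Hessian. By concavity and homogeneity of $\det^{1/2n}$, on $\mathcal A(\psi)$ we have
$$(\det D^2\hat\psi')^{1/2n}\ge\tfrac12\big(|B_{\theta^5}|/|O|\big)^{1/2n}\ge c\,\theta^{-57/2}>\theta^{-28}.$$

The closed graph and compact range of $\mathcal A$ give the openness condition in Browder's theorem. So there is $\psi\in\Gamma(\psi)$.

Fix $Z_0=(m_0,P_0)\in\mathcal A(\psi)$, with its maximizer $(y_0,x_0)$. At least $n/2$ eigenvalues of $D^2\hat\psi(Z_0)$ exceed $\theta^{-7}$. Otherwise (A.2) would bound the determinant by $\theta^{-35n-14n}<\theta^{-56n}$. Let $\mathcal E\subset\mathbb R^{2n}$ be the span of the corresponding eigenvectors.

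**Step 4: the subspace and the matrix.** Let $\varphi$ be the Legendre transform of $\hat\psi$, and let $(p_0,q_0)=D\hat\psi(Z_0)$. Then $D\varphi(p_0,q_0)=Z_0$, and $D^2\varphi(p_0,q_0)\le\theta^7I$ on $\mathcal E$. By (A.2), $\|D^3\varphi\|\le\theta^{-149}$. Thus, for $(p,q)\in\mathcal E$ of norm at most $\theta^{156}$,
$$\varphi(p_0+p,q_0+q)\le\varphi(p_0,q_0)+m_0\cdot p+P_0\cdot q+\theta^7(|p|^2+|q|^2).$$

Let $z-z'=q$, with $|z|,|z'|\le\frac14$. By Fenchel's inequality, the minimum in $\Phi(y_0+z,x_0+z')$ is at least
$$(p_0+p)\cdot\big(m_0+\tfrac12(z+z')\big)-\varphi(p_0+p,q_0+q).$$
Equality holds when $p=z=z'=0$. The maximality of $\Phi(y_0,x_0)$ and (A.3) now give

$$u_0(z)-v_0(z')\le-\tfrac12p\cdot(z+z')+\theta^2(|z|^2+|z'|^2)+\theta^7(|p|^2+|q|^2).\tag{A.4}$$

The left side is at least $-\frac12(|z|^2+|z'|^2)$. Choosing $z+z'=p/2$ shows that $|p|\le2|q|$ on $\mathcal E$.

The alternating form $p\cdot\tilde q-\tilde p\cdot q$ vanishes on a subspace of $\mathcal E$ of at least half its dimension. That subspace is a graph $\{(-Aq,q):q\in E\}$. Here $\dim E\ge n/4$, $\|A\|\le2$, and $Aq\cdot\tilde q=A\tilde q\cdot q$ on $E$.

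Let $\Pi$ be the orthogonal projection onto $E$, and put $S=A\Pi+(A\Pi)^\top-\Pi A\Pi$. Then $S$ is symmetric, $\|S\|\le6$, and $S=A$ on $E$. Taking $p=-S(z-z')$ in (A.4) gives (A.1). $\square$

**Proof of Theorem A.1.** The bound on $|p-p'|$ follows from the location of the two points and the gradient bound for contact pairs. We prove the other assertions by induction on $J$. The case $n=0$ is trivial, and it includes the case $J=0$.

For $n\ge1$, apply Lemma A.2. Put $\rho=\theta^{158}$ and
$$\tilde u(z)=u_0(z)-\tfrac12Sz\cdot z-2\theta|z|^2,\qquad\tilde v(z)=v_0(z)-\tfrac12Sz\cdot z+2\theta|z|^2.$$
For $w\in E^\perp$ with $|w|\le\rho$, define
$$u_1(w)=\max_{e\in E,\,|e|\le\rho}\tilde u(w+e),\qquad v_1(w)=\min_{e\in E,\,|e|\le\rho}\tilde v(w+e).$$
By (A.1), $u_1\le v_1$. Also $u_1(0)\ge0\ge v_1(0)$. The first function is semiconvex and the second semiconcave, with constant $8$. So $\big(u_1(\rho\,\cdot),v_1(\rho\,\cdot)\big)/(8\rho^2)$ is a contact pair in dimension at most $3n/4$.

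The induction hypothesis gives jets of $u_1$ and $v_1$, of radius $\rho\theta^{160(J-1)}$, at points $w,w'$ of norm at most $\theta\rho$. Their matrices satisfy
$$\|X_1\|,\|Y_1\|\le8\cdot20^{J-1},\qquad X_1\le Y_1+8\cdot20^{J-1}\theta I.$$

Let $e$ attain $u_1(w)$. By (A.1),
$$\tilde u(w)\le\tilde u(w+e)\le\tilde v(w)-\theta|e|^2.$$
Since $\tilde v(w)-\tilde u(w)\le2|w|^2$, we get $|e|\le\rho/2$. For $|z|\le r$ we therefore have $\tilde u(w+e+z)\le u_1(w+z^\perp)$, with equality at $z=0$. Here $z^\perp$ is the projection of $z$ onto $E^\perp$.

Extend $X_1$ and $Y_1$ by zero on $E$. Then $u$ has an $r$-superjet at $y_0+w+e$ with matrix $X=S+4\theta I+X_1$. In the same way, $v$ has an $r$-subjet with matrix $Y=S-4\theta I+Y_1$. Both points have norm at most $\theta^2+2\rho\le\theta$, and the matrices satisfy the stated bounds. $\square$
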